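\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\YY}{\mathbb{Y}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Ces}{\mathcal{A}}
\newcommand{\Adm}{\mathcal{S}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\var}{\operatorname{var}}

\begin{document}

\title[Spectral calculus and nontrivial type]{Banach spaces of nontrivial type without nonlinear spectral calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}

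\begin{abstract}
Mendel and Naor proved that the Poincar\'e constant of a symmetric stochastic matrix with respect to a superreflexive Banach space decays polynomially along Ces\`aro averages. They conjectured that in some normed spaces there is no uniform decay at all. We prove that this happens even in spaces that are as close to Hilbert space as type and cotype permit. For every $1<r<2$ we construct a reflexive Banach space of type $r$ and cotype $2$, and matrices $A_t$ whose Poincar\'e constants tend to infinity and do not improve, up to a fixed factor, when $A_t$ is replaced with any of its first $t$ powers or Ces\`aro averages. In particular, the nonlinear spectral calculus of superreflexive spaces does not extend to $K$-convex spaces.
\end{abstract}

\maketitle

\section{Introduction and background}\label{Introduction}

\noindent
Let $\XX$ be a real Banach space, let $1\le q<\infty$, and let $A=(a_{ij})$ be an $n\times n$ symmetric stochastic matrix. The \textit{Poincar\'e constant} $\gamma_+(A,\XX,q)$ is the least $\gamma\in[0,\infty]$ such that
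\[
\frac1{n^2}\sum_{i,j=1}^n\Vert x_i-y_j\Vert^q\le\frac{\gamma}{n}\sum_{i,j=1}^n a_{ij}\Vert x_i-y_j\Vert^q
\]
for all $x_i,y_j\in\XX$. Testing only with $y_i=x_i$ defines a constant $\gamma(A,\XX,q)\le\gamma_+(A,\XX,q)$.

When $\XX$ is a Hilbert space and $q=2$, these numbers are the reciprocals of the absolute spectral gap and of the spectral gap of $A$. By the spectral theorem they decrease when we pass to the powers $A^j$ or to the \textit{Ces\`aro averages}
\[
\Ces_j(A)=\frac1j\sum_{i=0}^{j-1}A^i.
\]
In other spaces no spectrum is available, and a substitute for this fact is the main tool in the combinatorial construction of super-expanders.

\begin{theorem}[Mendel and Naor \cite{MN2014}]\label{Calculus}
If $\XX$ is superreflexive, there are $C,\varepsilon>0$ such that, for every symmetric stochastic matrix $A$ and every $j\in\NN$,
\[
\gamma_+(\Ces_j(A),\XX,2)\le C\max\{1,\,j^{-\varepsilon}\gamma_+(A,\XX,2)\}.
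\]
\end{theorem}

The same authors isolated the weakest statement of this kind that their construction can use.

\begin{definition}[\cite{MN2014}]
We say that $\XX$ has the \textit{uniform decay property} with exponent $q$ if for every $D>1$ there are $j\in\NN$ and $\gamma_0\ge1$ such that every symmetric stochastic matrix $A$ with $\gamma_+(A,\XX,q)\ge\gamma_0$ satisfies
\[
\gamma_+(\Ces_j(A),\XX,q)\le D^{-1}\gamma_+(A,\XX,q).
\]
\end{definition}

In \cite[Section 9]{MN2014} they exhibited a metric space without the analogous property, and conjectured that there are normed spaces without it, $\ell_\infty$ being their candidate. The metric example does not settle the matter, since the property does not pass formally to subsets. Indeed, a linear space offers many more test vectors than those we put in it, and all of them have to be controlled.

Superreflexivity is not necessary for uniform decay. Finite metric Markov cotype is sufficient \cite{MN2014}, and $\ell_1$ has metric Markov cotype $2$ by a recent result \cite{OpenAI2026}. It is therefore natural to look for a linear condition, weaker than superreflexivity, under which Theorem~\ref{Calculus} survives. The obvious one is nontrivial Rademacher type, which is equivalent to $K$-convexity \cite{Pisier1982} and does not imply reflexivity \cite{James1978,PisierXu1987}. Lafforgue \cite{Lafforgue2009} built graphs that are expanders with respect to all spaces of nontrivial type, and the base graphs of \cite{MN2014} also work in this generality. We show that the calculus does not.

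\begin{theorem}\label{Main}
For every $1<r<2$ there is a reflexive Banach space $\XX$ of type $r$ and cotype $2$ that fails the uniform decay property with every exponent $1\le q<\infty$.
\end{theorem}

The value $r=2$ must be excluded, because a space of type $2$ and cotype $2$ is isomorphic to a Hilbert space \cite{Kwapien1972}. Theorem~\ref{Main} comes from the following quantitative statement.

\begin{theorem}\label{Quantitative}
Let $1<r<2$. There are an $\ell_2$-sum $\XX$ of finite-dimensional spaces, such that $\XX$ has type $r$ and $\XX^*$ has type $2$, and symmetric stochastic matrices $(A_t)_{t\ge2}$ with the following property. If $\YY$ has nontrivial type and contains an isomorphic copy of $\XX$, and $1\le q<\infty$, then
\[
\gamma_+(A_t,\YY,q)\lesssim t^{qr/(2-r)}\lesssim\min\{\gamma(A_t^j,\YY,q),\,\gamma(\Ces_j(A_t),\YY,q)\}
\]
for $t\ge2$ and $1\le j\le t$, with constants independent of $t$ and $j$.
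\end{theorem}

\begin{corollary}\label{Complemented}
Every Banach space of nontrivial type is complemented in a Banach space of nontrivial type that fails the uniform decay property.
\end{corollary}

Since metric Markov cotype implies spectral calculus, the space $\XX$ has no finite metric Markov cotype either. Compare with the subspace of $\ell_1$ that Mendel and Naor obtained in \cite{MN2013} from a construction of Kalton.

The proof is organized as follows. In Section~\ref{Matrices} we superpose many subdivided copies of one of Lafforgue's graphs, each in its own color. This gives the upper bound in every space of nontrivial type at once. A short random walk almost always changes color at each step, so for the lower bound we need a norm in which such paths have bounded displacement. In Section~\ref{Local} we construct one on each small set of vertices. Here we use the spaces of Pisier and Xu \cite{PisierXu1987}, where long sums of unit vectors can stay bounded although type and cotype are nontrivial. In Section~\ref{Gluing} we glue these norms together and prove the theorems.

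We write $\alpha\lesssim\beta$ if $\alpha\le C\beta$ for a constant $C$ whose dependence is specified in context, and $\alpha\approx\beta$ if $\alpha\lesssim\beta\lesssim\alpha$. Type and cotype constants are defined with second moments, and $(\varepsilon_i)$ denotes independent random signs. The unit vectors of $\RR^V$ are $\delta_y$, $y\in V$, and $\RR^S$ is regarded as a subspace of $\RR^V$ when $S\subseteq V$. For Hermitian matrices, $B\preceq B'$ means that $B'-B$ is positive semidefinite. The entrywise product is $B\circ B'$; by Schur's theorem it preserves positive semidefiniteness.

\section{Superposing subdivided expanders}\label{Matrices}

\noindent
Our starting point is the next result. The case $q=2$ is due to Lafforgue, and independence of the exponent is \cite[Theorem 4.9]{Cheng2016}.

\begin{theorem}[\cite{Lafforgue2009,Cheng2016}]\label{Lafforgue}
There are $\Delta\ge2$ and arbitrarily large finite connected simple graphs $H$ of maximum degree at most $\Delta$ with the following property. For every $\YY$ of nontrivial type and every $1\le q<\infty$ there is $C=C(\YY,q)$ such that, for all these graphs and all $f\colon V(H)\to\YY$,
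\[
\frac1{|V(H)|}\sum_{\alpha,\beta\in V(H)}\Vert f(\alpha)-f(\beta)\Vert^q\le C\sum_{\alpha\beta\in E(H)}\Vert f(\alpha)-f(\beta)\Vert^q.
\]
\end{theorem}

We fix this family and regard $\Delta$ as an absolute constant. Let $H_K$ be the graph obtained by replacing each edge of $H$ with a path of length $K$.

\begin{definition}
An \textit{$(m,K)$-superposition} is a multigraph $G$ on a finite set $V$ whose edges are partitioned into $m$ \textit{colors}, each forming a copy of the same $H_K$ with vertex set $V$. A cycle is \textit{mixed} if it uses more than one color; two parallel edges count as a cycle.
\end{definition}

Let $B_i$ be the symmetric stochastic matrix with entry $1/(2\Delta)$ on each edge of color $i$ and no other nonzero entries off the diagonal. Put $A_G=m^{-1}\sum_{i=1}^mB_i$.

\begin{lemma}\label{Upper}
If $\YY$ has nontrivial type, then $\gamma_+(A_G,\YY,q)\lesssim K^q$, with a constant depending only on $\YY$ and $q$.
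\end{lemma}

\begin{proof}
Let $f\colon V(H_K)\to\YY$, and let $\mathcal E$ be the sum of $\Vert f(y)-f(z)\Vert^q$ over the edges of $H_K$. By H\"older's inequality, the corresponding sum over the edges of $H$ is at most $K^{q-1}\mathcal E$. So Theorem~\ref{Lafforgue} gives $\beta\in V(H)$ with
\[
\sum_{\alpha\in V(H)}\Vert f(\alpha)-f(\beta)\Vert^q\lesssim K^{q-1}\mathcal E.
\]
For each $y\in V(H_K)$ choose an endpoint $\alpha(y)$ of a subdivided edge containing $y$. Then $\sum_y\Vert f(y)-f(\alpha(y))\Vert^q\lesssim K^q\mathcal E$, and each $\alpha$ is chosen at most $\Delta K$ times. Hence $\sum_y\Vert f(y)-f(\beta)\Vert^q\lesssim K^q\mathcal E$. This shows that $\gamma(B_i,\YY,q)\lesssim K^q$, and averaging over $i$ gives the same bound for $A_G$.

To pass to $\gamma_+$, let $f,g\colon V\to\YY$ and set $\mathcal E_+=\sum_{y,z}A_G(y,z)\Vert f(y)-g(z)\Vert^q$. The diagonal entries of $A_G$ are at least $1/2$, so $\sum_z\Vert f(z)-g(z)\Vert^q\le2\mathcal E_+$. Therefore $\sum_{y,z}A_G(y,z)\Vert f(y)-f(z)\Vert^q\lesssim\mathcal E_+$. The estimate for $\gamma$ and the triangle inequality finish the proof.
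\end{proof}

The next lemma is a switching argument in the style of Erd\H{o}s and Sachs \cite{ErdosSachs1963}.

\begin{lemma}\label{Girth}
For all $m,K,M\in\NN$ there are arbitrarily large $(m,K)$-superpositions with no mixed cycle of length at most $M$.
\end{lemma}

\begin{proof}
Take $H$ with $|V(H_K)|>(m\Delta+1)^M$. Among the superpositions of copies of $H_K$, choose one for which $(c_2,c_3,\dots)$ is lexicographically minimal, where $c_\ell$ is the number of mixed cycles of length $\ell$. Suppose that a shortest mixed cycle $Z$ has length $\ell\le M$. Choose a vertex $x$ and a color $i$ such that exactly one edge of $Z$ at $x$ has color $i$. Choose $y$ at distance greater than $M$ from $x$, and interchange $x$ and $y$ in the $i$th copy of $H_K$. The edges of $Z$ no longer form a cycle.

Let $Z'$ be a mixed cycle of length at most $\ell$ in the new graph. If it avoids $x$ and $y$, it was a cycle before. If it meets exactly one of them, its edges formed a path with both ends in $\{x,y\}$. These ends coincided, since the path is short, so again it was a cycle before.

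If $Z'$ meets both $x$ and $y$, consider one of its two arcs from $x$ to $y$. For the same reason this arc was a cycle before the interchange. Hence exactly one of its end edges has color $i$, and it was a mixed cycle shorter than $Z$, which is impossible. We conclude that the interchange decreases $c_\ell$ and creates no shorter mixed cycle, against minimality.
\end{proof}

\section{Norms on small sets of vertices}\label{Local}

\noindent
Fix $1<r<2$ and an integer $t\ge2$, and put
\[
p=\frac r{r-1}>2,\qquad K=\lceil t^{r/(2-r)}\rceil,\qquad m=t^22^t,\qquad\lambda=\cos\frac{\pi}{2K}.
\]
Note that $t\le K^{1-2/p}$. Let $M>t$, and let $G$ be an $(m,K)$-superposition with no mixed cycle of length at most $M$. Its graph distance is denoted by $\dist$. Until the proof of Theorem~\ref{Quantitative}, implicit constants depend only on $r$ unless stated otherwise.

\subsection{Pieces and kernels}
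Let $S\subseteq V$ have at most $M$ points. We identify $S$ with the subgraph it induces. A \textit{piece} of $S$ is a connected component, with at least two vertices, of the subgraph of $S$ formed by the edges of one color. Consider the bipartite graph whose nodes are the vertices and the pieces of $S$, each piece being joined to its vertices. A shortest cycle in it would give a mixed cycle in $S$. Thus it is a forest, the \textit{incidence forest} of $S$.

For $y,z$ in the same component of $S$, let
\begin{equation}\label{Chain}
y=y_0,\ C_1,\ y_1,\ \dots,\ C_d,\ y_d=z
\end{equation}
be the geodesic in this forest, and write $d_S(y,z)=d$. A \textit{rooting} of $S$ is a choice of one vertex in each component. The \textit{top} $o_C$ of a piece $C$ is then its vertex nearest to the root.

Suppose that $S'\subseteq S$. Each piece of $S'$ lies in a piece of $S$, and consecutive pieces in \eqref{Chain} have different colors. So geodesics for $S'$ are mapped to geodesics for $S$. In other words, the incidence tree of each component of $S'$ is a subtree of the incidence forest of $S$.

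If $y\in V(H_K)$ lies at distance $i$ from $\alpha$ on the subdivided edge $\alpha\beta$, set
\[
b(y)=\cos\Big(\frac{\pi i}{2K}\Big)\delta_\alpha+\sin\Big(\frac{\pi i}{2K}\Big)\delta_\beta\in\ell_2(V(H)).
\]
These are unit vectors. For $y\ne z$ we have $0\le\langle b(y),b(z)\rangle\le\lambda$, with value $\lambda$ for adjacent vertices and value $0$ at distance at least $2K$. Each piece $C$ inherits from its color a kernel $\kappa_C(y,z)=\langle b(y),b(z)\rangle$. In the notation of \eqref{Chain}, define
\[
\kappa_S(y,z)=\prod_{i=1}^d\kappa_{C_i}(y_{i-1},y_i),\qquad k_S(y,z)=\lambda^{d}\kappa_S(y,z).
\]
Both kernels are set to zero on pairs from different components. On a component of $S'\subseteq S$, the functions $d_{S'}$, $\kappa_{S'}$, $k_{S'}$ agree with $d_S$, $\kappa_S$, $k_S$. If $\kappa_S(y,z)\ne0$, then $\dist(y,z)\le2Kd_S(y,z)$. Hence
\begin{equation}\label{Decay}
0\le k_S(y,z)\le\kappa_S(y,z)\le\lambda^{\dist(y,z)/(2K)}.
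\end{equation}

These are free products of positive semidefinite kernels, as in \cite{Bozejko1986}. We recall how to realize them. The kernel $k_S$ is the product along \eqref{Chain} of the positive semidefinite kernels $k_C=\lambda\kappa_C+(1-\lambda)I$. Fix a rooting, and assign orthonormal vectors $u(o)$ to the roots. For each piece $C$ choose vectors $u^\circ(y)$, $y\in C\setminus\{o_C\}$, with Gram matrix
\[
k_C(y,z)-k_C(o_C,y)k_C(o_C,z).
\]
This is possible because it is a Schur complement. Choose them orthogonal to the root vectors and to the vectors of all other pieces. Define recursively
\begin{equation}\label{Realization}
u(y)=k_C(o_C,y)u(o_C)+u^\circ(y),\qquad y\in C\setminus\{o_C\}.
\end{equation}
By induction, the Gram matrix of $(u(y))_{y\in S}$ is $k_S$. We denote their span by $\HH_S$. Up to isometry, this system does not depend on the rooting. The same construction shows that $\kappa_S\succeq0$.

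Retain each edge of the incidence forest independently with probability $\sqrt\lambda$. Two vertices of the same component remain connected with probability $\lambda^{d_S(y,z)}$, and a given vertex is isolated with probability at least $\eta:=(1-\sqrt\lambda)^m$. So the matrix of connection probabilities is $\succeq\eta I$. Multiplying entrywise by $\kappa_S$, we get
\begin{equation}\label{Positive}
k_S\succeq\eta I.
\end{equation}

\begin{definition}
A set $S\subseteq V$ with at most $M$ points is \textit{admissible} if $|S|\lambda^{\dist(y,z)/(2K)}\le\eta$ whenever $y$ and $z$ lie in different components of $S$.
\end{definition}

In particular, connected sets with at most $M$ points are admissible. Let $\Lambda(n)=\rho n$, where $\rho$ is the least positive integer with $\rho n\lambda^{\rho/(2K)}\le\eta$. The function $\Lambda$ is nondecreasing and depends only on $r$ and $t$.

\begin{lemma}\label{Enlarge}
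If $\Lambda(n)\le M$, every set of $n$ vertices is contained in an admissible set with at most $\Lambda(n)$ points.
\end{lemma}

\begin{proof}
While two components are at distance at most $\rho$, join them by a shortest path. This happens at most $n-1$ times, and each time we add fewer than $\rho$ vertices.
\end{proof}

\subsection{A norm on edge functions}
Let $v_1$ be the space of sequences with norm $|g_0|+\sum_i|g_{i+1}-g_i|$. We use the following result.

\begin{theorem}[\cite{PisierXu1987}]\label{PX}
Since $p>2$, the real interpolation space $(v_1,\ell_\infty)_{1-1/p,\,p}$ has type $2$ and cotype $p$.
\end{theorem}

For a finitely supported sequence $g$ with $g_0=0$, let $V_k(g)$ be the maximum of $\sum_{l=1}^k|g_{i_l}-g_{i_{l-1}}|$ over $i_0\le\dots\le i_k$. The $K$-functional of $g$ at $k\in\NN$ is equivalent to $V_k(g)$ \cite{BerghPeetre1974}. One inequality is immediate. For the other, approximate $g$ by the step function that is reset each time $g$ moves away from it by more than $V_k(g)/k$; it has fewer than $k$ jumps. Since $1-1/p=1/r$, the norm of $g$ in the space of Theorem~\ref{PX} is equivalent to
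\begin{equation}\label{PXNorm}
\Big(\sum_{j\ge0}\big(2^{-j/r}V_{2^j}(g)\big)^p\Big)^{1/p}.
\end{equation}

A \textit{form} on $S$ is an antisymmetric function $\omega$ on the oriented edges of $S$. Its $\ell_p$-norms count each edge once, and $\omega(P)$ is its sum along a path $P$. A path is \textit{alternating} if it has at most $t$ edges and consecutive edges have different colors. An alternating path in $S$ corresponds to a geodesic in the incidence forest. Put
\[
W_k(\omega)=\max\sum_i|\omega(P_i)|,\qquad
\nu_S(\omega)=\Big(\sum_{j\ge0}\big(2^{-j/r}W_{2^j}(\omega)\big)^p\Big)^{1/p},
\]
where the maximum is over families of at most $k$ edge-disjoint alternating paths in $S$.

Given a rooting, let $\vec E_S$ be the set of oriented edges $(o_C,y)$ of the pieces $C$ that start at their tops. Each vertex has at most one incoming edge, so $\vec E_S$ is a directed forest.

\begin{lemma}\label{Forms}
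\begin{itemize}
\item[(a)] If $|\omega(P)|\le L\max_{e\in P}|\omega(e)|$ for every alternating path $P$ in $S$, then $\nu_S(\omega)\lesssim L\Vert\omega\Vert_p$.
\item[(b)] The space of forms supported on the edges of $\vec E_S$, with the norm $\nu_S$, has type $2$ and cotype $p$ with constants $\lesssim1$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The number $W_k(\omega)$ is at most $L$ times the sum of the $k$ largest values of $|\omega|$. Apply Hardy's inequality.

(b) We reduce to Theorem~\ref{PX} by touring a tree; see \cite{Pisier2016} for related tree versions of those spaces. Define a tree $T$ whose nodes are a root $*$ and the elements of $\vec E_S$. The parent of $e=(y,z)$ is $*$ if the depth of $y$ in $\vec E_S$ is a multiple of $t$. Otherwise it is the edge entering $y$. Put $g(*)=0$ and $g(e)=g(\text{parent of }e)+\omega(e)$. Let $D_k$ be the largest sum of absolute increments of $g$ along at most $k$ edge-disjoint descending paths of $T$.

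A descending path in $T$ comes from a directed path in $\vec E_S$ of length at most $t$, and such a path is alternating. Conversely, an alternating path first climbs and then descends in the incidence forest. So it consists of at most two directed paths of $\vec E_S$, and possibly one edge on which $\omega$ vanishes. Each of the two splits into at most two descending paths of $T$. Thus
\[
D_k\le W_k(\omega)\le D_{4k}\le4D_k.
\]

Let $\tilde g$ list the values of $g$ along a closed depth-first tour of $T$ starting at $*$, followed by zeros. Any $2k$ nodes of $T$ lie in a set $Y\ni *$ of at most $4k$ nodes that is closed under last common ancestors. Join each node of $Y\setminus\{*\}$ to its nearest proper ancestor in $Y$, and let $\var(Y)$ be the sum of the absolute increments of $g$ along these paths. They are edge-disjoint, so $\var(Y)\le D_{4k}$. The visits of the tour to $Y$, with immediate repetitions deleted, cross each of these paths exactly twice. So they form a sequence with fewer than $8k$ steps along which $g$ has variation $2\var(Y)$.

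If $Y$ contains the endpoints of an optimal family for $D_k$, we obtain $2D_k\le2\var(Y)\le V_{8k}(\tilde g)\le8V_k(\tilde g)$. If $Y$ contains the nodes visited at optimal times for $V_k(\tilde g)$, we obtain $V_k(\tilde g)\le2D_{4k}\le8D_k$. Therefore $W_k(\omega)\approx V_k(\tilde g)$. By \eqref{PXNorm}, the linear map $\omega\mapsto\tilde g$ is an embedding of bounded distortion into the space of Theorem~\ref{PX}.
\end{proof}

\subsection{The local norms}
Adjacent vertices satisfy $\langle u(y),u(z)\rangle=\lambda^2$. Put $s=(1-\lambda^4)^{1/2}$, so that $s\le3/K$ and $1-\lambda^2\le s^2$. For an oriented edge $e=(y,z)$ of $S$, with reverse $\bar e$, consider the unit vector
\[
w(e)=s^{-1}\big(u(z)-\lambda^2u(y)\big).
\]
Then
\begin{equation}\label{Edge}
u(z)-u(y)=s\,w(e)-(1-\lambda^2)u(y),\qquad\Vert w(e)+w(\bar e)\Vert\le2s.
\end{equation}

Fix a rooting. For $h\in\HH_S$ let $\omega_S(h)$ be the form that equals $\langle h,w(e)\rangle$ on each $e\in\vec E_S$ and vanishes on the other edges. By \eqref{Realization}, the vectors $w(e)$, $e\in\vec E_S$, are orthogonal to the root vectors, and those from different pieces are orthogonal to each other. Each piece contributes at most $\Delta$ of them, so
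\begin{equation}\label{Bessel}
\Vert\omega_S(h)\Vert_2\le\sqrt\Delta\,\Vert h\Vert.
\end{equation}
For $h\in\HH_S$ and $a\in\RR^S$ define
\[
|h|_S=\Vert h\Vert+\nu_S(\omega_S(h)),\qquad
\Phi_S(a)=\sup_{|h|_S\le1}\Big\langle h,\sum_ya(y)u(y)\Big\rangle.
\]

We need a second, Euclidean, norm, whose role is to let us truncate functionals. It comes from the uniformly bounded representations of Pytlik and Szwarc \cite{PytlikSzwarc1986}. For a finite tree with root $o$ and a complex number $|\zeta|<1$, define unit vectors by
\[
v_\zeta(o)=\delta_o,\qquad v_\zeta(y)=\zeta v_\zeta(y^-)+(1-|\zeta|^2)^{1/2}\delta_y,
\]
where $y^-$ is the parent of $y$. Let $\mathcal G^o_\zeta$ be their Gram matrix. Its restriction to a subtree is the matrix of that subtree, rooted at its node nearest to $o$.

\begin{lemma}\label{RootChange}
If $|\operatorname{Im}\zeta|\le1-|\zeta|$, then $\mathcal G_\zeta^{o}\preceq9\,\mathcal G_\zeta^{o'}$ for any two nodes $o$ and $o'$.
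\end{lemma}

\begin{proof}
The square of the norm dual to $a\mapsto\Vert\sum_ya(y)v_\zeta(y)\Vert$ is
\[
Q_o(\psi)=|\psi(o)|^2+(1-|\zeta|^2)^{-1}\sum_{y\ne o}|\psi(y)-\zeta\psi(y^-)|^2.
\]
It suffices to prove that $Q_{o'}\le9Q_o$. Only the terms on the path from $o$ to $o'$ differ. Let $\psi_0,\dots,\psi_n$ be the values of $\psi$ on this path. Expanding the squares, we see that the contribution of the path to $Q_o$ is
\[
Q:=|\psi_0|^2+\sum_{i=1}^n\frac{|\psi_i-\zeta\psi_{i-1}|^2}{1-|\zeta|^2}
=|\psi_n|^2+\sum_{i=1}^n\frac{|\psi_{i-1}-\bar\zeta\psi_i|^2}{1-|\zeta|^2}.
\]
The Gram matrix of the path has entries of modulus $|\zeta|^{|i-j|}$. Hence its norm is at most $(1+|\zeta|)/(1-|\zeta|)$, and $\sum_i|\psi_i|^2\le Q(1+|\zeta|)/(1-|\zeta|)$.

The contribution of the path to $Q_{o'}$ is the last displayed expression with $\zeta$ in place of $\bar\zeta$. By the triangle inequality, its square root is at most $\big(1+2|\operatorname{Im}\zeta|/(1-|\zeta|)\big)Q^{1/2}\le3Q^{1/2}$.
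\end{proof}

Let $\Gamma$ be the boundary of the rhombus with vertices $\pm1$, $\pm i/2$, and let $\mu$ be its normalized arclength. The length of $\Gamma$ is less than $2\pi$, and Lemma~\ref{RootChange} applies to every $\zeta\in\Gamma\setminus\{\pm1\}$. Construct the vectors $v_\zeta$ on each tree of the rooted incidence forest of $S$. Let $b_S(y)$, $y\in S$, be unit vectors with Gram matrix $\kappa_S$. For $a\in\RR^S$ put
\begin{align*}
R_S(a)^2&=\Vert a\Vert_2^2+\int_\Gamma\Big\Vert\sum_ya(y)\,b_S(y)\otimes v_\zeta(y)\Big\Vert^2d\mu(\zeta),\\
F_S(a)&=K\Phi_S(a)+R_S(a).
\end{align*}

\begin{lemma}\label{LocalType}
The space $(\RR^S,F_S)$ has type $r$, and its dual has type $2$, with constants $\lesssim1$.
\end{lemma}

\begin{proof}
By Lemma~\ref{Forms}(b), $(\HH_S,|\cdot|_S)$ has type $2$ and cotype $p$. It is therefore $K$-convex, and its dual $(\RR^S,\Phi_S)$ has type $r$ \cite{Pisier1982}, all with constants $\lesssim1$. Finally, $R_S$ is Euclidean, and type passes to finite direct sums, subspaces and quotients.
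\end{proof}

The key property of these norms is their consistency. Taking $S'=S$ below shows in particular that, for admissible sets, the rooting is irrelevant up to a constant.

\begin{proposition}\label{Consistency}
Let $S'\subseteq S$ be admissible sets with arbitrary rootings. Then $F_S(a)\lesssim F_{S'}(a)$ for all $a\in\RR^{S'}$.
\end{proposition}

\begin{proof}
Decompose matrices indexed by $S'$ into blocks according to the components of $S'$. By \eqref{Decay} and admissibility, a matrix whose entries are bounded in modulus by those of $\kappa_S$ has an off-diagonal part of norm at most $\eta$.

Apply this to the Gram matrix of the vectors $b_S(y)\otimes v_\zeta(y)$. By Lemma~\ref{RootChange} and Schur's theorem, each diagonal block is at most $9$ times the corresponding block for $S'$. Hence $R_S(a)^2\le10R_{S'}(a)^2$.

Applying it to $k_S$ and using \eqref{Positive}, we get $k_S|_{S'\times S'}\preceq2k_{S'}$. So the linear map $U\colon\HH_{S'}\to\HH_S$ that identifies the vectors $u(y)$, $y\in S'$, has norm at most $\sqrt2$. It also identifies the vectors $w(e)$ for the edges of $S'$. By duality, the proposition will follow if we show that
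\begin{equation}\label{Goal}
\nu_{S'}(\omega_{S'}(U^*h))\lesssim|h|_S,\qquad h\in\HH_S.
\end{equation}
Let $\omega$ be the restriction of $\omega_S(h)$ to $S'$. Clearly $\nu_{S'}(\omega)\le\nu_S(\omega_S(h))$. By \eqref{Bessel}, the form $\xi=\omega_{S'}(U^*h)-\omega$ satisfies $\Vert\xi\Vert_2\lesssim\Vert h\Vert$.

Consider a component of $S'$ with root $o'$, and let $o$ be the root of the component of $S$ containing it. Let $[o',o]$ be the geodesic in the incidence forest of $S$. Take an edge $e$ of our component of $S'$, and let $C$ be the piece of $S$ containing it. The top of the piece of $S'$ containing $e$ is the vertex of $C$ nearest to $o'$. There are three cases.

\begin{itemize}
\item $C$ is not on $[o',o]$. Then the two tops coincide, and $\xi(e)=0$.
\item $C$ is on $[o',o]$, and $e$ joins its two neighbors on this geodesic. We call $e$ a \textit{spine edge}. It belongs to $\vec E_{S'}$ and to $\vec E_S$ with opposite orientations, so $|\xi(e)|\le2s\Vert h\Vert$ by \eqref{Edge}.
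\item $C$ is on $[o',o]$, and $e$ is any other edge. We call $e$ a \textit{side edge}.
\end{itemize}

An alternating path in $S'$ stays in one component. Its geodesic in the incidence forest meets $[o',o]$ in a segment, and it can use a side edge only in a piece that is an endpoint of this segment. So it contains at most two side edges.

Write $\xi=\sigma+\tau$, where $\sigma$ is supported on the side edges and $\tau$ on the spine edges of all the components. Lemma~\ref{Forms}(a), with $L=2$ and with $L=t$, gives
\begin{align*}
\nu_{S'}(\sigma)&\lesssim\Vert\sigma\Vert_p\le\Vert\xi\Vert_2\lesssim\Vert h\Vert,\\
\nu_{S'}(\tau)&\lesssim t\,\Vert\tau\Vert_\infty^{1-2/p}\Vert\tau\Vert_2^{2/p}\lesssim t\,K^{-(1-2/p)}\Vert h\Vert\le\Vert h\Vert.
\end{align*}
This proves \eqref{Goal}.
\end{proof}

From now on, $F_S$ refers to a fixed rooting of each admissible set $S$. In proofs we may use any other rooting.

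\subsection{Short paths and distant points}

\begin{lemma}\label{Short}
If $S$ is the vertex set of an alternating path from $y$ to $z$, then $F_S(\delta_z-\delta_y)\lesssim1$.
\end{lemma}

\begin{proof}
Root $S$ at $y$. Then all the edges of the path $P$ belong to $\vec E_S$. Summing \eqref{Edge} along $P$, we find
\[
|\langle h,u(z)-u(y)\rangle|\le s\,|\omega_S(h)(P)|+ts^2\Vert h\Vert\le\frac9K\,|h|_S.
\]
So $K\Phi_S(\delta_z-\delta_y)\le9$. Also $R_S(\delta_z-\delta_y)\le\sqrt6$.
\end{proof}

\begin{lemma}\label{Far}
There is an integer $M_0>t$, depending only on $r$ and $t$, such that the following holds if $M\ge M_0$. For every $x\in V$ there are a set $W_x$ of at most $M_0$ vertices and a function $\varphi_x$ supported in $W_x$ such that
\begin{itemize}
\item[(a)] $\varphi_x(x)\ge K/2$ and $\Vert\varphi_x\Vert_\infty\le2K$;
\item[(b)] $|\langle\varphi_x,a\rangle|\lesssim F_S(a)$ for every admissible $S\supseteq W_x$ and every $a\in\RR^S$.
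\end{itemize}
\end{lemma}

\begin{proof}
Both $0$ and $\sqrt\lambda$ lie inside $\Gamma$. Runge's theorem, in the variable $1/\zeta$, gives a polynomial $P$ such that
\[
\Big|\frac1{\zeta-\sqrt\lambda}-P(1/\zeta)\Big|\le\frac1K,\qquad\zeta\in\Gamma.
\]
Let $\ell\ge1$ be an integer with $\ell\ge\deg P$, and put
\[
\chi(d)=\operatorname{Re}\frac1{2\pi i}\oint_\Gamma\zeta^{2d}P(1/\zeta)\,d\zeta.
\]
Then $\chi(d)=0$ for $d\ge\ell$. Cauchy's formula gives $|\chi(d)-\lambda^d|\le1/K$ for all $d\ge0$.

Set $M_0=\max\{t+1,(m\Delta+1)^{2K\ell}\}$, and let $W=W_x$ be the ball of radius $2K\ell$ about $x$ in $G$. Define
\[
\varphi_x(y)=K\kappa_W(x,y)\,\chi(d_W(x,y)),\qquad y\in W,
\]
and $\varphi_x=0$ elsewhere. Part (a) is clear.

Let $S\supseteq W$ be admissible, and take $x$ as a root. The formula for $\varphi_x$ remains valid on $S$ with $\kappa_S$ and $d_S$ in place of $\kappa_W$ and $d_W$, terms with $\kappa_S(x,y)=0$ being read as zero. Indeed, $W$ is connected, and if $y\notin W$ and $\kappa_S(x,y)\ne0$ then $d_S(x,y)>\ell$.

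Since $x$ is a root, $\omega_S(u(x))=0$, and so $|u(x)|_S=1$. Therefore
\[
\Big|\sum_ya(y)\kappa_S(x,y)\lambda^{d_S(x,y)}\Big|\le\Phi_S(a).
\]
Pairing with the unit vector $b_S(x)\otimes v_\zeta(x)$ shows that
\[
\Big|\sum_ya(y)\kappa_S(x,y)\zeta^{2d_S(x,y)}\Big|\le\Big\Vert\sum_ya(y)\,b_S(y)\otimes v_\zeta(y)\Big\Vert.
\]
Integrating this sum against $(\zeta-\sqrt\lambda)^{-1}-P(1/\zeta)$, we obtain
\[
\Big|\sum_ya(y)\kappa_S(x,y)\big(\lambda^{d_S(x,y)}-\chi(d_S(x,y))\big)\Big|\le\frac1KR_S(a).
\]
Adding the two estimates and multiplying by $K$ proves (b).
\end{proof}

\section{Gluing the norms and the failure of uniform decay}\label{Gluing}

\noindent
The next proposition does not refer to graphs. It uses an $\ell_2$-sum of gauges, as in \cite{DFJP1974}, and Maurey's empirical method \cite{Pisier1981}. The idea is that a random sum can be estimated on a single larger set at the price of moving up one level, and that the last level is Euclidean.

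\begin{proposition}\label{Glue}
Let $1<r<2$, $C\ge1$ and $J,M_0\in\NN$, and let $\Lambda\colon\NN\to\NN$ be nondecreasing with $\Lambda(n)\ge n$. There is $M\ge M_0$ with the following property. Let $V$ be a finite set, let $\Adm$ be a family of subsets of $V$ containing the singletons, and let $F_S$ be a norm on $\RR^S$ for each $S\in\Adm$. Assume that:
\begin{itemize}
\item[(a)] if $\Lambda(n)\le M$, every set of $n$ points is contained in a member of $\Adm$ with at most $\Lambda(n)$ points;
\item[(b)] $\Vert a\Vert_2\le F_S(a)\le CF_{S'}(a)$ whenever $S'\subseteq S$ are in $\Adm$ and $a\in\RR^{S'}$;
\item[(c)] $(\RR^S,F_S)$ has type $r$, and its dual has type $2$, with constant $C$.
\end{itemize}
Then there is a norm $\Vert\cdot\Vert$ on $\RR^V$, with dual norm $\Vert\cdot\Vert^*$, such that:
\begin{itemize}
\item[(i)] $\Vert a\Vert\le F_S(a)$ if $S\in\Adm$, $|S|\le M_0$ and $a\in\RR^S$;
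\item[(ii)] $\Vert\varphi\Vert^*\lesssim1$ whenever $\Vert\varphi\Vert_2\le2^J$ and there is a set $W$ of at most $M_0$ points such that $|\langle\varphi,\cdot\rangle|\le F_S$ on $\RR^S$ for all $S\in\Adm$ containing $W$;
\item[(iii)] $\Vert\cdot\Vert$ has type $r$, and $\Vert\cdot\Vert^*$ has type $2$, with constants $\lesssim1$.
\end{itemize}
The implicit constants depend only on $C$.
\end{proposition}

\begin{proof}
Choose an integer $n_0\ge2$ with $n_0^{2/r-1}\ge4^J$, and put $L=(n_0J2^J)^2$. Define recursively
\[
d_j=3\cdot16^JM_j^2,\qquad M_{j+1}=\Lambda(5^{d_j}n_0LM_j),\qquad0\le j<J,
\]
and let $M=M_J$. By (a), a union of at most $5^{d_j}n_0L$ sets of size at most $M_j$ lies in a member of $\Adm$ of size at most $M_{j+1}$.

For $j<J$ let $\mathcal B_j$ be the set of vectors $a$ such that $a\in\RR^S$ and $F_S(a)\le2^{-j}$ for some $S\in\Adm$ with $|S|\le M_j$. Let $\Vert\cdot\Vert_{(j)}$ be the norm whose unit ball is the convex hull of $\mathcal B_j$. Put $\Vert\cdot\Vert_{(J)}=2^J\Vert\cdot\Vert_2$, and define
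\[
\Vert a\Vert=\min\Big\{\Big(\sum_{j=0}^J\Vert a_j\Vert_{(j)}^2\Big)^{1/2}\colon a=\sum_{j=0}^Ja_j\Big\}.
\]
Then $(\Vert\psi\Vert^*)^2=\sum_j(\Vert\psi\Vert_{(j)}^*)^2$. From (b) we get $\Vert a\Vert_2\le2\Vert a\Vert\le2^{J+1}\Vert a\Vert_2$. Moreover, if $0\le j\le J$, $S\in\Adm$ and $|S|\le M_j$, then
\begin{equation}\label{Level}
\Vert a\Vert_{(j)}\le2^jF_S(a)\quad(a\in\RR^S),\qquad F_S^*(\psi|_S)\le2^j\Vert\psi\Vert^*_{(j)}\quad(\psi\in\RR^V).
\end{equation}
In particular, (i) holds.

To prove (ii), let $a\in\mathcal B_j$ be witnessed by $S'$, and choose $S\in\Adm$ containing $S'\cup W$. Then $|\langle\varphi,a\rangle|\le F_S(a)\le C2^{-j}$. Thus $\Vert\varphi\Vert_{(j)}^*\le C2^{-j}$ for $j<J$, while $\Vert\varphi\Vert_{(J)}^*\le1$.

\smallskip
\textit{Type $r$.} First consider vectors $a_1,\dots,a_n$ with $n\le n_0$. Take optimal decompositions $a_i=\sum_ja_{ij}$, and put $\alpha_{ij}=\Vert a_{ij}\Vert_{(j)}$. For $j<J$ the set $\mathcal B_j$ lies in the Euclidean unit ball. By random sampling, each point of its convex hull is within Euclidean distance $L^{-1/2}$ of an average of $L$ of its elements. So $a_{ij}=y_{ij}+z_{ij}$, where $y_{ij}$ is $\alpha_{ij}$ times such an average and $\Vert z_{ij}\Vert_2\le\alpha_{ij}L^{-1/2}$. By the choice of $L$,
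\[
\sum_i\sum_{j<J}\Vert z_{ij}\Vert\le2^JL^{-1/2}n_0J\max_i\Vert a_i\Vert=\max_i\Vert a_i\Vert.
\]

For fixed $j<J$, choose $S\in\Adm$ with $|S|\le M_{j+1}$ containing the witnessing sets of all the sampled elements. By (b), $F_S(y_{ij})\le C2^{-j}\alpha_{ij}$. Now (c) and \eqref{Level} yield
\[
\EE\Big\Vert\sum_i\varepsilon_iy_{ij}\Big\Vert_{(j+1)}^2\lesssim\Big(\sum_i\alpha_{ij}^r\Big)^{2/r}.
\]
Also $\EE\Vert\sum_i\varepsilon_ia_{iJ}\Vert_{(J)}^2=\sum_i\alpha_{iJ}^2$. Combining these estimates and using Minkowski's inequality, we obtain
\[
\EE\Big\Vert\sum_i\varepsilon_ia_i\Big\Vert^2\lesssim\max_i\Vert a_i\Vert^2+\sum_{j=0}^J\Big(\sum_i\alpha_{ij}^r\Big)^{2/r}\le2\Big(\sum_i\Vert a_i\Vert^r\Big)^{2/r}.
\]

For a longer family, arrange the norms in decreasing order and apply this to the first $n_0$ vectors. The others satisfy
\[
\EE\Big\Vert\sum_{i>n_0}\varepsilon_ia_i\Big\Vert^2\le4^{J+1}\sum_{i>n_0}\Vert a_i\Vert^2\le4^{J+1}n_0^{1-2/r}\Big(\sum_i\Vert a_i\Vert^r\Big)^{2/r},
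\]
and the coefficient on the right is at most $4$.

\smallskip
\textit{Type $2$ of the dual.} Let $\xi=\sum_i\varepsilon_i\psi_i$, and put
\[
\sigma_y^2=\sum_i\psi_i(y)^2,\qquad\sigma^2=\sum_y\sigma_y^2=4^J\sum_i(\Vert\psi_i\Vert_{(J)}^*)^2.
\]
Fix $j<J$. Let $Y$ consist of $d_j$ points with the largest values of $\sigma_y$, or let $Y=V$ if $|V|<d_j$. Write $\xi=\xi'+\xi''$, with $\xi'$ the restriction to $Y$. Since $\sigma_y^2\le\sigma^2/d_j$ outside $Y$,
\begin{equation}\label{Tail}
M_j\,\EE\Vert\xi''\Vert_\infty^2\le M_j\Big(3\sum_{y\notin Y}\sigma_y^4\Big)^{1/2}\le4^{-J}\sigma^2.
\end{equation}

A $1/2$-net of the unit sphere of $(\RR^Y,\Vert\cdot\Vert_{(j)}^*)$ gives a set $\mathcal N\subseteq\mathcal B_j$ of at most $5^{d_j}$ elements such that $\Vert\psi\Vert_{(j)}^*\le2\max_{a\in\mathcal N}|\langle\psi,a\rangle|$ for $\psi\in\RR^Y$. Choose $S\in\Adm$ with $|S|\le M_{j+1}$ containing the witnessing sets of these elements. This set does not depend on the signs. Every $a\in\mathcal B_j$ has $\Vert a\Vert_1\le2^{-j}M_j^{1/2}$, so
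\begin{align*}
\Vert\xi\Vert_{(j)}^*&\le2\max_{a\in\mathcal N}|\langle\xi,a\rangle|+3\cdot2^{-j}M_j^{1/2}\Vert\xi''\Vert_\infty\\
&\le2C2^{-j}F_S^*(\xi|_S)+3\cdot2^{-j}M_j^{1/2}\Vert\xi''\Vert_\infty.
\end{align*}
By (c), \eqref{Level} and \eqref{Tail},
\[
\EE(\Vert\xi\Vert_{(j)}^*)^2\lesssim\sum_i(\Vert\psi_i\Vert_{(j+1)}^*)^2+4^{-j}\sum_i(\Vert\psi_i\Vert_{(J)}^*)^2.
\]
Summing over $j<J$ and adding the Euclidean level $J$ gives $\EE(\Vert\xi\Vert^*)^2\lesssim\sum_i(\Vert\psi_i\Vert^*)^2$.
\end{proof}

We now have all the ingredients for our main results.

\begin{proof}[Proof of Theorem~\ref{Quantitative}]
Fix $t\ge2$. Let $K$, $m$, $\Lambda$ and $M_0$ be as in Section~\ref{Local}; they depend only on $r$ and $t$. Choose $J$ with $2^J\ge2KM_0^{1/2}$. Let $C$ dominate the constants in Lemma~\ref{LocalType} and Proposition~\ref{Consistency}, which depend only on $r$. Let $M$ be given by Proposition~\ref{Glue}. Only now do we choose the graph: by Lemma~\ref{Girth}, there is an $(m,K)$-superposition $G$ with $|V|\ge2M_0$ and no mixed cycle of length at most $M$. Put $A_t=A_G$.

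By Lemma~\ref{Enlarge}, Proposition~\ref{Consistency} and Lemma~\ref{LocalType}, the admissible sets and their norms satisfy the hypotheses of Proposition~\ref{Glue}. Let $\XX_t$ be $\RR^V$ with the resulting norm, and set
\[
\XX=\Big(\bigoplus_{t\ge2}\XX_t\Big)_{\ell_2}.
\]
The constants in (iii) do not depend on $t$. So $\XX$ has type $r$ and $\XX^*$ has type $2$.

Let $\YY$ and $q$ be as in the statement, and allow constants to depend on them. Lemma~\ref{Upper} gives $\gamma_+(A_t,\YY,q)\lesssim K^q\approx t^{qr/(2-r)}$. For the lower bounds it suffices to test with the vectors $\delta_y\in\XX_t$, $y\in V$.

We have $\Vert\varphi_x\Vert_2\le2KM_0^{1/2}\le2^J$. So, by Lemma~\ref{Far}, part (ii) of Proposition~\ref{Glue} applies to a fixed multiple of $\varphi_x$. It follows that $\Vert\delta_x-\delta_y\Vert\gtrsim K$ for $y\notin W_x$. Since $|V|\ge2M_0$,
\begin{equation}\label{Spread}
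\frac1{|V|^2}\sum_{x,y\in V}\Vert\delta_x-\delta_y\Vert^q\gtrsim K^q.
\end{equation}

On the other hand, Lemma~\ref{Short} and (i) show that $\Vert\delta_x-\delta_y\Vert\lesssim1$ whenever $x$ and $y$ are joined by an alternating path. In particular this holds for every edge.

Run the Markov chain $A_t$ from $x$ for $j\le t$ steps, choosing at each step a uniformly random color $i$ and moving according to $B_i$. With probability at least $1-t^2/m=1-2^{-t}$, the chosen colors are all different. In this case the edges actually traversed form an alternating path, possibly trivial, because $G$ has no mixed cycle of length at most $t$. The displacement is then $\lesssim1$. In all cases it is $\lesssim t$. Therefore
\begin{equation}\label{Displacement}
\frac1{|V|}\sum_{x,y\in V}A_t^j(x,y)\Vert\delta_x-\delta_y\Vert^q\lesssim1+2^{-t}t^q\lesssim1,\qquad0\le j\le t.
\end{equation}
By averaging, the same bound holds for $\Ces_j(A_t)$, $1\le j\le t$. Comparing \eqref{Spread} with \eqref{Displacement} completes the proof.
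\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main} and Corollary~\ref{Complemented}]
The space $\XX$ of Theorem~\ref{Quantitative} is reflexive. It has cotype $2$ because its dual has type $2$. Let $\YY$ be $\XX$, or the direct sum of $\XX$ and any space of nontrivial type. Theorem~\ref{Quantitative} gives $\gamma_+(A_t,\YY,q)\to\infty$, and a constant $c>0$ such that
\[
\gamma_+(\Ces_j(A_t),\YY,q)\ge c\,\gamma_+(A_t,\YY,q),\qquad 1\le j\le t.
\]
These Poincar\'e constants of $A_t$ are finite. Hence, for $D>\max\{1,1/c\}$, no choice of $j$ and $\gamma_0$ satisfies the definition of the uniform decay property.
\end{proof}

\begin{remark}
Nontrivial type is used for the upper bound in Theorem~\ref{Quantitative}, so our argument does not address the particular space $\ell_\infty$ suggested in \cite{MN2014}. Nor does it decide whether a space of type $2$ can fail the uniform decay property, since Proposition~\ref{Consistency} requires $p>2$.
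\end{remark}

\begin{thebibliography}{99}

\bibitem{BerghPeetre1974} J. Bergh and J. Peetre, \textit{On the spaces $V_p$ $(0<p\le\infty)$}, Boll. Un. Mat. Ital. (4) \textbf{10} (1974), 632--648.

\bibitem{Bozejko1986} M. Bo\.zejko, \textit{Positive definite functions on the free group and the noncommutative Riesz product}, Boll. Un. Mat. Ital. A (6) \textbf{5} (1986), 13--21.

\bibitem{Cheng2016} Q. Cheng, \textit{Sphere equivalence, property H, and Banach expanders}, Studia Math. \textbf{233} (2016), 67--83.

\bibitem{DFJP1974} W. J. Davis, T. Figiel, W. B. Johnson, and A. Pe\l czy\'nski, \textit{Factoring weakly compact operators}, J. Funct. Anal. \textbf{17} (1974), 311--327.

\bibitem{ErdosSachs1963} P. Erd\H{o}s and H. Sachs, \textit{Regul\"are Graphen gegebener Taillenweite mit minimaler Knotenzahl}, Wiss. Z. Martin-Luther-Univ. Halle-Wittenberg Math.-Natur. Reihe \textbf{12} (1963), 251--257.

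\bibitem{James1978} R. C. James, \textit{Nonreflexive spaces of type $2$}, Israel J. Math. \textbf{30} (1978), 1--13.

\bibitem{Kwapien1972} S. Kwapie\'n, \textit{Isomorphic characterizations of inner product spaces by orthogonal series with vector valued coefficients}, Studia Math. \textbf{44} (1972), 583--595.

\bibitem{Lafforgue2009} V. Lafforgue, \textit{Propri\'et\'e (T) renforc\'ee banachique et transformation de Fourier rapide}, J. Topol. Anal. \textbf{1} (2009), 191--206.

\bibitem{MN2013} M. Mendel and A. Naor, \textit{Spectral calculus and Lipschitz extension for barycentric metric spaces}, Anal. Geom. Metr. Spaces \textbf{1} (2013), 163--199.

\bibitem{MN2014} M. Mendel and A. Naor, \textit{Nonlinear spectral calculus and super-expanders}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{119} (2014), 1--95.

\bibitem{OpenAI2026} OpenAI, \textit{Metric Markov cotype two of $\ell_1$}, preprint (2026), github.com/openai/math.

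\bibitem{Pisier1981} G. Pisier, \textit{Remarques sur un r\'esultat non publi\'e de B. Maurey}, S\'eminaire d'Analyse Fonctionnelle 1980--1981, Exp. V, \'Ecole Polytechnique, Palaiseau, 1981.

\bibitem{Pisier1982} G. Pisier, \textit{Holomorphic semigroups and the geometry of Banach spaces}, Ann. of Math. (2) \textbf{115} (1982), 375--392.

\bibitem{Pisier2016} G. Pisier, \textit{Martingales in Banach spaces}, Cambridge Stud. Adv. Math., vol. 155, Cambridge University Press, 2016.

\bibitem{PisierXu1987} G. Pisier and Q. Xu, \textit{Random series in the real interpolation spaces between the spaces $v_p$}, Geometrical aspects of functional analysis (1985/86), Lecture Notes in Math., vol. 1267, Springer, 1987, pp. 185--209.

\bibitem{PytlikSzwarc1986} T. Pytlik and R. Szwarc, \textit{An analytic family of uniformly bounded representations of free groups}, Acta Math. \textbf{157} (1986), 287--309.

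\end{thebibliography}

\end{document}
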